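\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{setup}[theorem]{Setup}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\M}{\mathcal M}
\newcommand{\eps}{\varepsilon}
\newcommand{\Le}{\mathcal L_\varepsilon}
\newcommand{\NE}{\overline{\operatorname{NE}}}
\DeclareMathOperator{\mult}{mult}

\title{Bounding the number of log terminal models of a threefold pair}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cascini and Lazi\'c bounded the number of log terminal models of a log smooth threefold pair under four geometric hypotheses. We remove three of them, and obtain a constant which depends on fewer invariants. The fourth says that the boundary spans the N\'eron--Severi space. For pairs of general type, we show that it is superfluous on uniruled threefolds. On threefolds of general type it can be dropped if Betti numbers are allowed in the bound, but not with Picard numbers alone. With none of the four hypotheses, we bound Shokurov's geography of models topologically.
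\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper bounds the number of log terminal models of a $3$-dimensional log smooth klt pair by a few topological invariants of the pair.

A klt pair of general type has finitely many log terminal models \cite{BCHM10}. Martinelli, Schreieder and Tasin \cite{MST20} bounded their number in terms of the dimension, the coefficients and the volume. The volume of a smooth threefold without boundary is bounded by its Betti numbers \cite{CT18}, so in that case their bound is topological. We know of no such estimate for the volume of a pair. For log smooth threefold pairs, Han, Liu and Zhuang \cite{HLZ25} gave topological bounds on the Cartier indices along an MMP and on its length, but these do not count its outcomes.

Throughout, $(X,S=\sum_{i=1}^pS_i)$ is a log smooth complex projective threefold pair, with the $S_i$ distinct and prime. We write $I$ for the number of strata of $S$ of dimension at most one. For $0<\eps\le1/2$ we set
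$$\textstyle\Le=\{\sum\delta_iS_i\mid\eps\le\delta_i\le1-\eps\}\subseteq\R^p.$$
Let $\M(X,\Delta)$ be the set of log terminal models of $(X,\Delta)$, each taken together with the birational map from $X$. Cascini and Lazi\'c \cite[Theorem 1.1]{CL13} bounded $\#\M(X,\Delta)$, for $\Delta\in\Le$, in terms of $p$, $\rho(X)$, the $\rho(S_i)$, $I$ and $\eps$. They assumed that $X$ is not uniruled, that $(X,\Delta)$ is terminal, that no $S_i$ lies in the stable base locus of any $K_X+B$ with $0\le B\le S$, and that the $S_i$ span $N^1(X)_\R$. Our first result keeps only a weaker form of the last assumption, and its constant involves neither $p$ nor the $\rho(S_i)$.

\begin{theorem}\label{t_span}
There is an explicit constant $C=C(\rho,I,\eps)$ with the following property. If $\rho(X)\le\rho$ and $K_X,S_1,\dots,S_p$ span $N^1(X)_\R$, then $\#\M(X,\Delta)\le C$ for every $\Delta\in\Le$.
\end{theorem}

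Our main result drops the spanning assumption as well. If $X$ is not uniruled, its minimal models are isomorphic in codimension one, and we identify divisors on them. Let $m(X)$ be the supremum, over all big $\R$-divisors $L$ on these models, of the number of minimal models on which $L$ is nef. If $X$ is of general type, then $m(X)$ is just the number of minimal models of $X$.

\begin{theorem}\label{t_main}
There is a constant $C=C(p,\rho,I,\eps)$ with the following property. Assume that $\rho(X)\le\rho$ and $\rho(S_i)\le\rho$ for all $i$. Let $\M^{\mathrm{big}}$ be the union of the sets $\M(X,\Delta)$ over all $\Delta\in\Le$ such that $K_X+\Delta$ is big.
\begin{enumerate}
\item[(i)] If $X$ is uniruled, then $\#\M^{\mathrm{big}}\le C$.
\item[(ii)] If $X$ is not uniruled, then $\#\M^{\mathrm{big}}\le C\,m(X)$.
\end{enumerate}
\end{theorem}

Cascini and Lazi\'c asked whether the topology of $(X,S)$ and $\eps$ always bound the number of log terminal models \cite[Question 1.3]{CL13}. Without bigness, $\M(X,\Delta)$ can be infinite, cf.\ \cite[Example 6.8]{Reid83}. The finite object in general is the decomposition of $\Le$ given by Shokurov's geography \cite{Sho96}, and we bound it for all log smooth threefold pairs in Theorem \ref{t_geography}. Altogether we get the following.

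\begin{corollary}\label{c_top}
There is a constant $N$, depending only on $\eps$ and on the homeomorphism type of the pair $(X,S)$, such that:
\begin{enumerate}
\item[(i)] $\Le$ is a union of at most $N$ convex sets, on each of which $\M(X,\Delta)$ is constant. In particular, $N$ birational contractions suffice to provide a log terminal model for every $\Delta\in\Le$ with $K_X+\Delta$ pseudoeffective.
\item[(ii)] If $X$ is uniruled, or $X$ is of general type, or $K_X$ and the $S_i$ span $N^1(X)_\R$, then $\#\M^{\mathrm{big}}\le N$.
\end{enumerate}
\end{corollary}

The factor $m(X)$ in Theorem \ref{t_main} cannot be omitted, and so the spanning assumption cannot simply be deleted from Theorem \ref{t_span} or from \cite[Theorem 1.1]{CL13}.

\begin{theorem}\label{t_example}
There are smooth projective threefolds $X$ with $K_X$ nef and big and $\rho(X)=3$ which have arbitrarily many pairwise non-isomorphic minimal models. Each contains a smooth prime divisor $S_1$, with $|S_1|$ basepoint free and $\rho(S_1)=3$, such that $\M(X,\delta S_1)=\M(X,0)$ for $0\le\delta<1$.
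\end{theorem}

For threefold pairs of general type, one case of the question of Cascini and Lazi\'c is not settled here: that in which $0\le\kappa(X)\le2$ and the spanning assumption fails. Theorem \ref{t_main} reduces it to a problem without boundary, namely a topological bound on $m(X)$. We also do not know whether $I$ is needed in Theorem \ref{t_span}.

The idea of confining the walls of the geography to a fixed hyperplane arrangement comes from \cite{CL13}. We obtain the arrangement from the index bound of \cite{HLZ25} and from lengths of extremal rays, measured on whichever side of a flip has $K$ nonpositive. For Theorem \ref{t_main}, we join each log terminal model to a minimal model or to a Mori fibre space by an MMP of bounded length, and show that each step can be undone in boundedly many ways. This uses a weighted difficulty in the style of \cite{Sho96,AHK07}, and a bound on the number of negative curves on certain normal surfaces with arbitrary singularities.

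\section{Preliminary results}

We work over $\mathbb C$ and follow the notation of \cite{KM98}. Valuations are divisorial, and $a(E,X,\Delta)$ is the discrepancy. We use the MMP and abundance for klt threefolds freely \cite{K92,KMM94,Sho96}. The transform of a divisor $D$ on a model $Y$ is written $D_Y$, or $D$ if the model is clear.

\subsection{Valuations, models and indices}
A \emph{weak model} of a klt pair $(X,\Delta)$ is a birational contraction $X\dashrightarrow Y$, with $Y$ projective and $\Q$-factorial, such that $K_Y+\Delta_Y$ is nef and
$$\varphi_E(\Delta):=a(E,Y,\Delta_Y)-a(E,X,\Delta)\ge0$$
for every contracted prime divisor $E\subseteq X$. It is a \emph{log terminal model} if these inequalities are strict. By the Negativity lemma, $\varphi_E(\Delta)\ge0$ then holds for all valuations $E$, and $a(E,Y,\Delta_Y)$ is the same for all weak models. In particular, the log terminal models of $(X,\Delta)$ are isomorphic in codimension one.

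Part (ii) of the next lemma was observed for terminal threefolds by Martinelli \cite{Mar16}, with the same proof.

\begin{lemma}\label{l_extract}
Let $Y$ be a $\Q$-factorial projective threefold.
\begin{enumerate}
\item[(i)] If $(Y,\Delta)$ is klt and $E$ is exceptional over $Y$ with $a(E,Y,\Delta)\le0$, then there is a unique extremal birational morphism $Y_1\to Y$, with $Y_1$ projective and $\Q$-factorial, whose exceptional locus is $E$.
\item[(ii)] A prime divisor $E\subseteq Y$ is the exceptional locus of at most two extremal contractions onto $\Q$-factorial projective varieties.
\end{enumerate}
\end{lemma}
\begin{proof}
Existence in (i) is \cite[Corollary 1.4.3]{BCHM10}, and uniqueness holds because $-E$ is relatively ample. If $\pi\colon Y\to Y'$ is as in (ii), then $N^1(Y)_\R=\pi^*N^1(Y')_\R\oplus\R E$ and $\dim\pi(E)\le1$. Hence the curves in $E$ span at most a plane in $N_1(Y)_\R$, and a plane contains at most two extremal rays.
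\end{proof}

\begin{lemma}\label{l_val}
Let $\mathcal V$ be the set of exceptional valuations $E$ over $X$ with $a(E,X,(1-\eps)S)<\eps$. Each $E\in\mathcal V$ is monomial along a stratum of $S$ of dimension at most one, with weights smaller than $1/\eps$. In particular, $\#\mathcal V\le I\eps^{-3}$.
\end{lemma}
\begin{proof}
The centre of $E$ lies in $S$, since otherwise the discrepancy is at least $1$. We have $a(E,X,(1-\eps)S)=a(E,X,S)+\eps\mult_ES$, so the integer $a(E,X,S)$ equals $-1$. Thus $E$ is monomial, with two or three positive integral weights whose sum $\mult_ES$ is less than $1+1/\eps$.
\end{proof}

The following is \cite[Lemma 2.11]{HLZ25} with zero boundary. The method goes back to \cite{K92,Sho96}.

\begin{theorem}\label{t_HLZ}
Let $Y$ be a klt threefold all of whose discrepancies are at least $-1+\eps$. If at most $\nu$ exceptional valuations have discrepancy smaller than $\eps$, then every $\Q$-Cartier Weil divisor on $Y$ has Cartier index at most
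$$r_0(\nu,\eps)=\Big(\frac3\eps\,\Big\lceil\frac{\nu+2}\eps\Big\rceil!\Big)^{2^\nu}.$$
\end{theorem}

Given $\rho\ge\rho(X)$, we set
\begin{equation}\label{e_const}
\nu=\rho+\lfloor I\eps^{-3}\rfloor,\qquad r=\lfloor r_0(\nu,\eps)\rfloor!,\qquad M=\lceil6r/\eps^2\rceil.
\end{equation}

\begin{corollary}\label{c_index}
If $0\le\Delta\le(1-\eps)S$ and $Y$ is a weak model of $(X,\Delta)$, then $rD$ is Cartier for every Weil divisor $D$ on $Y$.
\end{corollary}
\begin{proof}
Every valuation satisfies $a(E,Y,0)\ge a(E,X,(1-\eps)S)\ge-1+\eps$, and at most $\rho$ divisors on $X$ are contracted. Apply Lemma \ref{l_val} and Theorem \ref{t_HLZ}.
\end{proof}

\subsection{Extremal rays}
The two parts of the next theorem are in \cite{Kaw91} and \cite[Proposition 3.2]{Bir11}, respectively.

\begin{theorem}\label{t_rays}
Let $(Y,\Delta)$ be a $\Q$-factorial projective klt threefold pair.
\begin{enumerate}
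\item[(i)] Every $(K_Y+\Delta)$-negative extremal ray is spanned by a curve $C$ with $-(K_Y+\Delta)\cdot C\le6$.
\item[(ii)] Assume that $K_Y+\Delta$ is nef, and let $D$ be an $\R$-divisor with $\Delta+tD\ge0$ for small $t>0$. Then for $0<t\ll1$, every $(K_Y+\Delta+tD)$-negative extremal ray is $(K_Y+\Delta)$-trivial.
\end{enumerate}
\end{theorem}

If $G$ is the normalisation of a prime divisor $E$ on a $\Q$-factorial variety $Y$, then $(K_Y+E)|_G-K_G$ is effective by adjunction \cite[Chapter 16]{K92}.

\begin{lemma}\label{l_length}
Let $\pi\colon Y\to Y'$ be a birational morphism of normal projective threefolds, with $Y$ being $\Q$-factorial. Let $E$ be an exceptional prime divisor, and let $\Theta\ge0$ be a divisor not containing $E$. If $-(K_Y+E+\Theta)$ is $\pi$-ample, then some contracted curve $C$ satisfies $-(K_Y+E+\Theta)\cdot C\le3$.
\end{lemma}
\begin{proof}
On the minimal resolution $\widetilde E$ of the normalisation of $E$, the divisor $K_Y+E+\Theta$ pulls back to $K_{\widetilde E}+\Xi$ with $\Xi\ge0$. If $\pi(E)$ is a curve, take a component of a general fibre. Otherwise $-K_{\widetilde E}$ is big, so $\widetilde E$ is $\PP^2$ or has a $\PP^1$-fibration, and we take a general line or fibre.
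\end{proof}

\subsection{Negative curves on normal surfaces}
On a normal projective surface $G$ we use Mumford's pullback and intersection product. Let $\rho_w(G)$ be the dimension of the space of Weil $\R$-divisors modulo numerical equivalence. The Hodge index theorem holds on this space. An irreducible curve $C$ is \emph{negative} if $C^2<0$.

\begin{lemma}\label{l_surface}
Let $G$ be a normal projective surface with $\rho_w(G)\le k$. Assume that $-K_G\equiv Q+\Xi$, where $\Xi\ge0$, the $\R$-divisor $Q$ is nef, and $Q^2\ge c>0$. Then the number of negative curves on $G$ is bounded in terms of $k$ and $c$.
\end{lemma}
\begin{proof}
The formula $\|x\|^2=2(Q\cdot x)^2/Q^2-x^2$ defines a Euclidean norm with $\|x\|^2\ge-x^2$. Comparing volumes of balls gives:
\begin{enumerate}
\item[$(*)$] a set of classes of bounded norm, any two of which satisfy $(x-y)^2\le-1$, has bounded size.
\end{enumerate}
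Let $\mu\colon\widetilde G\to G$ be the minimal resolution, and write $\mu^*K_G=K_{\widetilde G}+\Theta$ with $\Theta\ge0$. The curves $C$ with $\Xi\cdot C<0$ have a negative definite intersection matrix, so there are at most $k$ of them. Any other negative curve $C$, with strict transform $\widetilde C$, satisfies
$$0\le Q\cdot C\le-K_G\cdot C\le-K_{\widetilde G}\cdot\widetilde C\le1.$$
Set $\lambda=Q\cdot C/(-C^2)$ and $s=\lambda\,Q\cdot C\le\lambda$. The class $e_C=C/\sqrt{-C^2}$ has $\|e_C\|^2\le2s/c+1$, and $(e_C-e_{C'})^2\le-2$ for $C\ne C'$. By $(*)$, boundedly many curves have $s\le100$.

Assume that $s>100$. The divisor $P=Q+\lambda C$ is nef, $P\cdot C=0$, and $P^2=Q^2+s>100$. Contract $(-1)$-curves orthogonal to $\mu^*P$ for as long as possible. We get $\widetilde G\to\overline G$, and $\mu^*P$ descends to a nef divisor $\overline P$. Let $A$ be the pushforward of $\Theta+\mu^*\Xi-\lambda\mu^*C$, so that $A\equiv-K_{\overline G}-\overline P$. The $\overline P$-trivial curves have a negative definite intersection matrix and nonpositive degree on $A$, and they include all components of $A$ with negative coefficient. Hence $A\ge0$. As $\overline P^2>9$, the surface $\overline G$ is not $\PP^2$. Therefore $\overline G$, and hence $\widetilde G$, has a $\PP^1$-fibration, whose general fibre $F$ satisfies $\mu^*P\cdot F\le2$. For the nef class $f=\mu_*F$ this gives
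$$Q\cdot f\le2,\qquad f^2\le4/P^2<1/25,\qquad\widetilde C\cdot F\le C\cdot f\le2/\lambda<1.$$
So $\widetilde C$ lies in a fibre. Moreover $\|f\|^2\le8/c$, and two different fibrations have $f\cdot f'\ge F\cdot F'\ge1$. By $(*)$, boundedly many fibrations arise in this way.

Fix one of them. Let $\Gamma$ be a horizontal $\mu$-exceptional curve, and let $z$ be its coefficient in $\mu^*f$. Then $0=\mu^*f\cdot\Gamma\ge1+z\Gamma^2$ and $f^2\ge z$, so $\Gamma^2<-25$. From $(K_{\widetilde G}+\Theta)\cdot\Gamma=0$ we get $\mult_\Gamma\Theta\ge1-2/25$. Since $\Theta\cdot F=2+K_G\cdot f\le2$, the number $h$ of such curves $\Gamma$ is at most $2$. Let $n_b\ge1$ be the number of components of the fibre over $b$ which are not $\mu$-exceptional. Then
$$\textstyle\rho_w(G)=2+\sum_b(n_b-1)-h,$$
so $\sum_b(n_b-1)\le k$. If $n_b=1$, the corresponding curve on $G$ is proportional to $f$ and is not negative. Thus the fibration accounts for at most $2k$ negative curves.
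\end{proof}

\section{Effective geography of models on threefolds}

In this section $\rho(X)\le\rho$, and $r$ and $M$ are as in \eqref{e_const}. No assumption is made on the $\rho(S_i)$.

\begin{lemma}\label{l_wall}
Let $\Delta\in\Le$, and let $Y$ be a weak model of $(X,\Delta)$. Let $R$ be a $(K_Y+\Delta)$-trivial extremal ray of $\NE(Y)$ such that $S_i\cdot R\ne0$ for some $i$. Then $R$ has a generator $\gamma$ such that $K_Y\cdot\gamma$ and all $S_i\cdot\gamma$ are integers, and
$$\textstyle|K_Y\cdot\gamma|\le\sum_i|S_i\cdot\gamma|\le M.$$
\end{lemma}
\begin{proof}
Write $\Delta=\sum\delta_iS_i$. The first inequality is automatic. The ray is negative for one of the klt pairs $(Y,\Delta\pm\eta S_i)$ with $0<\eta\ll1$, so it can be contracted.

Assume first that $K_Y\cdot R\le0$. Write $\Delta_Y=\Delta^++\Delta^-$, where $\Delta^+$ collects the components which are positive on $R$. As $\Delta\cdot R\ge0$, we have $\Delta^+\ne0$. Theorem \ref{t_rays}(i), applied to $(Y,\Delta^-)$, gives a curve $C$ in $R$ with
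$$0\le-\Delta^-\cdot C\le\Delta^+\cdot C\le6.$$
Hence $\sum|S_i\cdot C|\le12/\eps\le6/\eps^2$, and $\gamma=rC$ works by Corollary \ref{c_index}.

Now assume that $K_Y\cdot R>0$. Then $S_j\cdot R<0$ for some $j$, so the contraction is birational. If it is small, its flip is again a weak model of $(X,\Delta)$. The degrees of $K,S_1,\dots,S_p$ on the flipped ray are a negative multiple of those on $R$, and we conclude by the first case.

Otherwise $S_j$ is the exceptional divisor. By Lemma \ref{l_length} with $\Theta=\Delta-\delta_jS_j$, some curve $C$ in $R$ has $-(1-\delta_j)S_j\cdot C\le3$. For $i\ne j$ we have $S_i\cdot C\ge0$, and $\sum_{i\ne j}\delta_iS_i\cdot C<-\delta_jS_j\cdot C\le3/\eps$. Again $\sum|S_i\cdot C|\le6/\eps^2$, and we take $\gamma=rC$.
\end{proof}

Let $\mathcal H$ be the set of nonconstant affine functions $k+\sum s_ix_i$ on $\R^p$ with integral coefficients in $[-M,M]$. A \emph{cell} is a maximal subset of $\Le$ on which every function in $\mathcal H$ has constant sign (positive, negative or zero). Cells are convex, and they depend only on $p$, $\rho$, $I$ and $\eps$. An arrangement of $h$ hyperplanes in $\R^n$ has at most $(2h+1)^n$ faces, so there are at most $(2M+1)^{p(p+1)}$ cells.

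\begin{theorem}\label{t_geography}
If $\Delta$ and $\Delta'$ lie in the same cell, then $(X,\Delta)$ and $(X,\Delta')$ have the same weak models and the same log terminal models.
\end{theorem}
\begin{proof}
Let $\mathcal C$ be the cell, and let $Y$ be a weak model of $(X,B)$ for some $B\in\mathcal C$. By Lemma \ref{l_wall}, an extremal ray which is trivial for $K_Y+B$ is trivial for $K_Y+B'$ for every $B'\in\mathcal C$.

Next let $E$ be a contracted divisor with $\varphi_E(B)=0$. Then $a(E,Y,B_Y)\le0$, so Lemma \ref{l_extract} gives an extraction $\pi\colon Y_1\to Y$ of $E$. For every $B'$ we have
$$K_{Y_1}+B'_{Y_1}=\pi^*(K_Y+B'_Y)+\varphi_E(B')E.$$
In particular, $Y_1$ is a weak model of $(X,B)$. Applying the first paragraph to the ray of $\pi$, we see that $\varphi_E$ vanishes on $\mathcal C$.

Now fix a weak model $Y$ of $(X,\Delta)$. The set of points of the segment $[\Delta,\Delta']$ for which $Y$ is a weak model is closed. It is open by the two observations above and Theorem \ref{t_rays}(ii), so it is the whole segment. Finally, $\varphi_E(\Delta)=0$ if and only if $\varphi_E(\Delta')=0$.
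\end{proof}

\begin{proof}[Proof of Theorem \ref{t_span}]
We show that $C=(2M+1)^{\rho^2}$ works. Set $L=K_X+\Delta$. Choose a set $J$ of at most $\rho$ indices such that $L$ and the $S_j$ with $j\in J$ span $N^1(X)_\R$, and write $D_x=\sum x_jS_j$ for $x\in\R^J$. The linear hyperplanes with integral coefficients in $[-M,M]$ cut $\R^J$ into at most $C$ open chambers.

Let $Y\in\M(X,\Delta)$. The transforms of $L$ and the $S_j$ span $N^1(Y)_\R$. So there are $c\in\R$ and a point $x(Y)$ of an open chamber such that $cL+D_{x(Y)}$ is ample on $Y$. As $L$ is nef on $Y$, the divisor $L+tD_{x(Y)}$ is ample for $0<t\ll1$.

Suppose that $x(Y)$ and $x(Y')$ lie in the same chamber. Every $L$-trivial extremal ray of $Y$ is positive on $D_{x(Y)}$, hence on $D_{x(Y')}$ by Lemma \ref{l_wall}. By Theorem \ref{t_rays}(ii), for $0<t\ll1$ the divisor $L+tD_{x(Y')}$ is nef on $Y$. It is ample on $Y'$, so the small map $Y\dashrightarrow Y'$ is a morphism. Since $Y'$ is $\Q$-factorial, it is an isomorphism.
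\end{proof}

\section{From log terminal models to minimal models}

We first reduce Theorem \ref{t_main} to the following situation.

\begin{setup}\label{setup}
The threefold $X$ is smooth and projective, $T_1,\dots,T_q$ are pairwise disjoint smooth prime divisors on $X$, and $B=\sum c_jT_j$ with $\eps\le c_j\le1-\eps$. The divisor $K_X+B$ is big, and $(Y,B_Y)$ is terminal for every $Y\in\M(X,B)$. We set
$$\textstyle\Lambda=\rho(X)+\eps^{-1}\sum_j\rho(T_j).$$
\end{setup}

\begin{lemma}\label{l_reduce}
Let $(X,S)$ be as in Theorem \ref{t_main}. Let $\Delta\in\Le$ be such that $K_X+\Delta$ is big and $N\Delta$ is integral, for a positive integer $N$. Then there is a pair $(X',B)$ as in Setup \ref{setup}, with constants $\eps'$ and $\Lambda'$, such that $X'$ is birational to $X$ and
$$\#\M(X,\Delta)\le C'\,\#\M(X',B).$$
Here $1/\eps'$, $\Lambda'$ and $C'$ are bounded in terms of $p,\rho,I,\eps$ and $N$.
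\end{lemma}
\begin{proof}
By Lemma \ref{l_val}, boundedly many blowups of strata turn all elements of $\mathcal V$ into divisors. Call these divisors and the transforms of the $S_i$ the $T_j$. Blowing up the components of their pairwise intersections one at a time makes them disjoint. Let $X'$ be the result. Each exceptional divisor starts as $\PP^2$ or as a $\PP^1$-bundle over a curve, and each blowup changes a boundary component by blowing up boundedly many points. So $\rho(X')$, the number of the $T_j$ and the $\rho(T_j)$ are bounded.

Let $Y\in\M(X,\Delta)$. The exceptional valuations over $Y$ with $a(E,Y,\Delta_Y)\le0$ do not depend on $Y$, and each of them lies in $\mathcal V$ or is one of the $S_i$. Extract them one at a time, in a fixed order. We get a terminal pair $(Y',B_{Y'})$ crepant over $(Y,\Delta_Y)$, and $X'\dashrightarrow Y'$ is a birational contraction. The strict transform $B=\sum c_jT_j$ of $B_{Y'}$ does not depend on $Y$. We have $c_j\le1-\eps$, and $Nrc_j\in\mathbb Z$ by Corollary \ref{c_index}. Discard the $T_j$ with $c_j=0$.

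A divisor contracted by $X'\dashrightarrow Y'$ has discrepancy $0$ for $(X',B)$ and positive discrepancy for $(Y',B_{Y'})$. Thus $Y'\in\M(X',B)$, and $(X',B)$ is as in Setup \ref{setup}. By Lemma \ref{l_extract}(ii), the fibres of the map $Y\mapsto Y'$ have at most $2^\nu$ elements.
\end{proof}

Until the end of Theorem \ref{t_descent} we work in Setup \ref{setup}, and \emph{bounded} means bounded in terms of $\Lambda$ and $\eps$. We let $r$ be the constant \eqref{e_const} of the pair $(X,\sum T_j)$. The next lemma is a variant of the monotonicity of the weighted difficulty of \cite{AHK07}.

\begin{lemma}\label{l_difficulty}
Let $\Delta=\sum d_jT_j$ with $0\le d_j\le1-\eps$, and let $Y$ be a weak model of $(X,\Delta)$. Set $w(a)=\max\{0,1-a\}$.
\begin{enumerate}
\item[(i)] If $T_j$ is not contracted on $Y$, then the normalisation $G_j$ of its transform satisfies $d_j\rho_w(G_j)\le\Lambda$.
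\item[(ii)] If $(Y,\Delta_Y)$ is terminal, then $\sum w(a(E,Y,\Delta_Y))\le\Lambda$, where $E$ runs over the valuations centred at closed points of $Y$.
\end{enumerate}
\end{lemma}
\begin{proof}
The pair $(X,\Delta)$ is terminal, so the exceptional valuations over $Y$ with $a(E,Y,\Delta_Y)\le0$ are divisors on $X$. Extract them, and replace each $d_j$ by $\max\{0,-a(T_j,Y,\Delta_Y)\}$. For the $T_j$ in (i), this keeps $d_j$ and does not decrease $\rho_w(G_j)$. After discarding the $T_j$ with $d_j=0$, we may thus assume that $(Y,\Delta_Y)$ is terminal and that no $T_j$ is contracted.

Let $U$ be the largest open set common to $X$ and $Y$. Then $\dim(Y\setminus U)\le1$. Let $x_j$ and $y_j$ be the numbers of curves on $T_j$ and on $G_j$ which lie outside $U$. Passing to a common resolution, we see that
\begin{equation}\label{e_xy}
y_j-x_j=\rho_w(G_j)-\rho(T_j).
\end{equation}
Let $\Sigma_X$ and $\Sigma_Y$ be the sums of $w(a(E,X,\Delta))$ and of $w(a(E,Y,\Delta_Y))$ over all valuations whose centres miss $U$. Then $\Sigma_Y\le\Sigma_X$. Set $W(d)=\sum_{k\ge1}w(k(1-d))$. We have $d_j\le W(d_j)\le1/\eps$, and $W(d)=d$ for $d\le1/2$.

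The exceptional valuations with $a(E,X,\Delta)<1$ are obtained by blowing up a curve in some $T_j$ at its generic point, and then repeatedly blowing up the intersection of the last exceptional divisor with the transform of $T_j$, cf.\ \cite[Example 1.4]{AHK07}. The $k$-th of them has discrepancy $k(1-d_j)$. Since $X\setminus U$ contains at most $\rho(X)$ divisors,
$$\textstyle\Sigma_X\le\rho(X)+\sum W(d_j)x_j.$$

Let $\Gamma\subseteq Y\setminus U$ be a curve, and set $m_j=\mult_\Gamma T_j$. The threefold $Y$ is smooth at the generic point of $\Gamma$, and the blowup of $\Gamma$ contributes $\sum m_jd_j<1$ to $\Sigma_Y$. At most one $T_j$ through $\Gamma$ has $d_j>1/2$. If there is one, then $m_j=1$, and the further blowups along $T_j$ contribute at least $W(d_j)-d_j$. So the valuations with centre $\Gamma$ contribute at least $\sum m_jW(d_j)$. At most $m_j$ curves of $G_j$ lie over $\Gamma$. Hence, if $\Sigma_0$ is the sum in (ii),
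$$\textstyle\Sigma_Y\ge\Sigma_0+\sum W(d_j)y_j.$$
Here we used that points of $U$ do not contribute to $\Sigma_0$. With \eqref{e_xy} we obtain $\Sigma_0+\sum W(d_j)\rho_w(G_j)\le\Lambda$, which gives both claims.
\end{proof}

A \emph{step} is a $K$-negative flip or divisorial contraction $Y^-\dashrightarrow Y$ of terminal threefolds such that, for some $0<t\le1$, both are weak models of $(X,tB)$ and $K_Y+tB\not\equiv0$.

\begin{lemma}\label{l_step}
For a given model $Y$, the number of steps $Y^-\dashrightarrow Y$ is bounded.
\end{lemma}
\begin{proof}
A divisorial step is determined by its exceptional divisor, which is one of the at most $\rho(X)$ divisors contracted by $X\dashrightarrow Y$. A flip is determined by its flipped ray $R\subseteq\NE(Y)$. We have $K_Y\cdot R>0$ and $(K_Y+tB)\cdot R=0$, so $B\cdot R<0$. Thus $t$ is the largest number for which $K_Y+tB$ is nef, and it depends only on $Y$.

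Assume first that $t\le1/r$. Let $E$ be the valuation given by the blowup of a flipped curve. Then $a(E,Y^-,0)<a(E,Y,0)=1$, so by Corollary \ref{c_index}
$$a(E,X,tB)\le a(E,Y^-,0)\le1-1/r\le1-t.$$
All exceptional valuations of $(X,tB)$ have discrepancy greater than $1-t$. Hence $E$ is a divisor on $X$ which is contracted on $Y$. Its centre spans $R$, so there are at most $\rho(X)$ flips.

From now on $t>1/r$. Let $g\colon Y\to Z$ be the fibration defined by $K_Y+tB$, so that $\dim Z\ge1$. It suffices to count the flipped rays which are negative on a given $T_j$. Each is spanned by the image of a negative curve on the normalisation $G$ of $T_j\subseteq Y$, and this curve is contracted by $g$. By Lemma \ref{l_difficulty}, $\rho_w(G)\le r\Lambda/\eps$. If $g(T_j)$ is not a point, there are at most $2\rho_w(G)$ such curves, by the Hodge index theorem or Zariski's lemma. So assume that $g(T_j)$ is a point. We check the hypothesis of Lemma \ref{l_surface}.

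Let $M'$ be the constant of Lemma \ref{l_wall} with $\eps/r$ in place of $\eps$. It applies to all weak models of $(X,tB)$. Set
$$\textstyle D=\sum_{l\ne j}T_l-(M'+1)T_j.$$
By that lemma:
\begin{enumerate}
\item[$(\dagger)$] if $R'$ is an extremal ray over $Z$ on such a model and $T_j\cdot R'\ne0$, then $(D\cdot R')(T_j\cdot R')<0$.
\end{enumerate}
The divisor $D$ is big over $Z$. Indeed, either $g$ is birational, or $t<1$ and $(1-t)B\equiv_ZK_Y+B$ is big on a general fibre, which misses $T_j$. Run a $(K_Y+tB+\eta D)$-MMP over $Z$, with $0<\eta\ll1$. It is a $D$-MMP through weak models of $(X,tB)$, and by $(\dagger)$ it does not contract $T_j$. On its outcome $Y^*$, the divisor $D$ is semiample over $Z$ and defines a birational morphism $h$. By $(\dagger)$, the divisor $T_j$ is numerically trivial on the fibres of $h$, so it is not $h$-exceptional by the Negativity lemma. Therefore $D$ is nef and big on $T_j\subseteq Y^*$, and $D^2\cdot T_j\ge r^{-2}$ on $Y^*$.

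On a common resolution, the pullback of $D_Y$ is the pullback of $D_{Y^*}$ plus an effective divisor which does not contain the transform of $T_j$. Restrict this to a resolution of that transform and push forward to $G$. Pushing forward preserves nefness and does not decrease the square, so
$$D_Y|_G\equiv Q_0+\Xi_0,\qquad Q_0\text{ nef},\quad Q_0^2\ge r^{-2},\quad\Xi_0\ge0.$$
Since $K_Y+tB$ is numerically trivial on $G$, adjunction gives
$$\textstyle-K_G\equiv\big(\sum_{l\ne j}tc_lT_l-(1-tc_j)T_j\big)|_G+\Xi_1,\qquad\Xi_1\ge0.$$
Set $\beta=(1-tc_j)/(M'+1)$. Then $\eps/(M'+1)\le\beta\le\eps/r\le tc_l$ for all $l$. Hence $-K_G-\beta Q_0$ is numerically equivalent to an effective divisor, and Lemma \ref{l_surface} applies with $Q=\beta Q_0$.
\end{proof}

We recall two results of \cite[Corollaries 3 and 5]{MST20}. The number of weak log canonical models of a projective klt pair of general type with rational boundary is bounded in terms of its dimension, coefficients and volume. The number of minimal models of a smooth projective threefold of general type is bounded in terms of its Betti numbers. In both, models are counted with their birational maps.

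\begin{theorem}\label{t_descent}
In Setup \ref{setup}, there is a constant $C=C(\Lambda,\eps)$ such that $\#\M(X,B)\le C$ if $X$ is uniruled, and $\#\M(X,B)\le C\,m(X)$ otherwise.
\end{theorem}
\begin{proof}
Let $\tau\in[0,1)$ be the least nonnegative number such that $K_X+\tau B$ is pseudoeffective. Then $K_X+tB$ is big for $\tau<t\le1$, and $\tau>0$ if and only if $X$ is uniruled.

For each of the finitely many $Y_0\in\M(X,B)$, choose a $K_{Y_0}$-MMP with scaling of $B$:
$$Y_0\dashrightarrow Y_1\dashrightarrow\dots\dashrightarrow Y_n.$$
Thus $t_0=1$, the number $t_{k+1}\ge0$ is the least one for which $K_{Y_k}+t_{k+1}B$ is nef, and we use a $K_{Y_k}$-negative ray on which this divisor is trivial. Such a ray exists by Theorem \ref{t_rays}(ii) when $t_{k+1}>0$. All $Y_k$ are terminal, so the affine functions $t\mapsto\varphi_E(tB)$ of $Y_k$ are positive at $t=0$. By induction, $Y_k$ is a weak model of $(X,tB)$ for $t_{k+1}\le t\le t_k$, and it is a log terminal model if moreover $t<t_k$. At the end $t_{n+1}=\tau$. If $\tau=0$ then $Y_n$ is a minimal model, and otherwise it is a Mori fibre space.

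Let $\delta(Y_k)$ be Shokurov's difficulty, that is, the number of exceptional valuations with $a(E,Y_k,0)<1$. These valuations are centred at points and have discrepancy at most $1-1/r$. So $\delta(Y_0)\le r\Lambda$ by Lemma \ref{l_difficulty}(ii). A flip lowers $\delta$, and a divisorial contraction raises it by at most one. Hence $n\le r\Lambda+2\rho(X)$. By Lemma \ref{l_step}, only boundedly many $Y_0$ reach a given model through that many steps. It remains to count the models reached.

If $\tau=0$, all the maps are steps. For one sufficiently small $t>0$, the big divisor $K+tB$ is nef on all the minimal models $Y_n$. So there are at most $m(X)$ of them.

Assume that $\tau>0$, and let $Z$ be the ample model of $K_X+\tau B$. In each sequence, consider the first $Y_k$ with $t_{k+1}=\tau$. It is reached through steps. These varieties are all log terminal models of $(X,tB)$ for one $t$ slightly larger than $\tau$, so they are isomorphic in codimension one. On each of them $K+tB\equiv_Z(1-t/\tau)K$, so $-K$ is nef and big over $Z$. Fix one of them, and call it $Y^\circ$.

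\smallskip
\emph{Case 1: $Z$ is a point.} Then $Y^\circ$ is a terminal weak Fano threefold, so its index is bounded and $(-K_{Y^\circ})^3$ lies in a fixed finite set \cite{KMMT00}. By \cite{Kol93}, there is a fixed $a\ge2$ such that $|-2aK_{Y^\circ}|$ is basepoint free. Let $A$ be a general member. Since $K+A/a\sim_\Q-K$, all the varieties $Y_k$ above are log terminal models of the klt pair $(Y^\circ,A/a)$. Their number is bounded by \cite[Corollary 5]{MST20}.

\smallskip
\emph{Case 2: $\dim Z\in\{1,2\}$.} All the maps are steps, and we count the outcomes $Y_n\to W\to Z$, where $Y_n\to W$ is the Mori fibration. Each $Y^\circ\dashrightarrow Y_n$ is a birational contraction over $Z$.

We claim that $Y_n$ is determined by the set of contracted divisors and the subfield $\mathbb C(W)\subseteq\mathbb C(X)$. A prime divisor on $Y_n$ which does not dominate $W$ is numerically trivial over $W$, and so it is a pullback. Thus the prime divisors of $W$ correspond to the nontrivial restrictions to $\mathbb C(W)$ of the prime divisors of $Y_n$. As $W$ is normal of dimension at most two, they determine $W$. Finally $-K_{Y_n}$ is ample over $W$, which proves the claim.

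Consider a contracted divisor which does not dominate $Z$. Either its image has codimension two in $Z$, or it is one of several prime divisors dominating the same divisor of $Z$. Take all divisors of these two kinds on $Y^\circ$, and omit one over each divisor of $Z$. The remaining ones are independent in $N^1(Y^\circ/Z)_\R$, by Zariski's lemma and the Negativity lemma. So there are at most $2\rho(X)$ candidates.

If $\dim Z=2$, no divisor dominating $Z$ is contracted, and $\mathbb C(W)=\mathbb C(Z)$. If $\dim Z=1$, the geometric generic fibre $F$ of $Y^\circ\to Z$ is a smooth weak del Pezzo surface. A contracted divisor dominating $Z$ is determined by a negative curve on $F$. Either $W=Z$, or $\mathbb C(W)$ is determined by a $\PP^1$-fibration on $F$. The numbers of negative curves and of $\PP^1$-fibrations on a weak del Pezzo surface are universally bounded. So the number of outcomes is bounded.
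\end{proof}

We can now deduce Theorem \ref{t_main} and its corollary.

\begin{proof}[Proof of Theorem \ref{t_main}]
After decreasing $\eps$, we may assume that $1/\eps$ is an integer. Then the equations $x_i=\eps$ and $x_i=1-\eps$ are given by functions in $\mathcal H$, so each cell is the relative interior of a rational polytope. Pseudoeffectivity of $K_X+\Delta$ is constant on a cell by Theorem \ref{t_geography}. By convexity, so is bigness. Choose a rational point in each cell, independently of $(X,S)$. By Theorem \ref{t_geography}, it is enough to bound $\#\M(X,\Delta)$ at those chosen points where $K_X+\Delta$ is big. This is done by Lemma \ref{l_reduce} and Theorem \ref{t_descent}, since uniruledness and $m(X)$ are birational invariants.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c_top}]
The number of branches of $S$ through a point is determined by the local topology of $X\setminus S$. Hence a homeomorphism of pairs preserves the strata, and with them $p$, $I$ and the Betti numbers of $X$ and the $S_i$. These bound the Picard numbers. Part (i) is now Theorem \ref{t_geography}. Part (ii) follows from Theorem \ref{t_main} and \cite[Corollary 3]{MST20} in the first two cases, and from (i) and Theorem \ref{t_span} in the third.
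\end{proof}

\section{Threefolds of Picard number three}

We construct nodal hypersurfaces in $\PP^4$ whose class group has rank three and maps to the local class groups in many different ways. The idea of shrinking the class group while keeping prescribed singularities, by passing to a general hypersurface of large degree, is due to Parameswaran and van Straten \cite{PvS93}. Recall that the analytic class group of a threefold node is $\mathbb Z$, and that a divisorial ideal of class $c$ has $|c|+1$ minimal generators.

\begin{lemma}\label{l_nodal}
Let $D\subseteq\PP^4$ be a reduced surface with ideal sheaf $\mathcal I$, and let $\Sigma\subseteq D$ be finite. Assume that away from $\Sigma$, the surface $D$ is analytically $\{x_1=x_2=0\}$ or $\{x_1=x_2x_3=0\}$. For each $z\in\Sigma$, let $f_z\in\mathcal I_z$ define a node at $z$. Then for $d\gg0$ there is a hypersurface $Z=\{F=0\}\supseteq D$ of degree $d$ such that:
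\begin{enumerate}
\item[(i)] for $z\in\Sigma$, the germ of $F$ is a unit times $f_z$ modulo $\mathfrak m_z^2\mathcal I_z$;
\item[(ii)] all singular points of $Z$ are nodes and lie on $D$;
\item[(iii)] $b_2(Z\setminus D)=1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\mathcal J\subseteq\mathcal I$ agree with $\mathcal I$ away from $\Sigma$ and have stalk $(f_z)+\mathfrak m_z^2\mathcal I_z$ at $z\in\Sigma$. Take $d$ such that $\mathcal J(d-1)$ is globally generated, and let $F$ be a general section of $\mathcal J(d)$. Then (i) holds, the points of $\Sigma$ are nodes, and $Z\setminus D$ is smooth.

At a smooth point of $D\setminus\Sigma$ write $F=ax_1+bx_2$. By Bertini's theorem, the section $(a,b)$ of $(\mathcal I/\mathcal I^2)(d)$ has transversal zeros, and these are nodes. Along the double curve write $F=ax_1+bx_2x_3$. By Bertini's theorem again, $a$ has simple zeros on this curve and $b$ does not vanish at them. These points are nodes too, which proves (ii).

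The sections of $\mathcal J(d)$ embed the smooth fourfold $\PP^4\setminus D$. The Lefschetz theorem for general hyperplane sections of quasi-projective manifolds \cite[Part II, 1.2]{GM88} gives $b_2(Z\setminus D)=b_2(\PP^4\setminus D)=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t_example}]
Let $\Pi_1,\dots,\Pi_N\subseteq\PP^4$ be general planes, with $N\ge2$, and let $z_k\in\Pi_k$ be general points. Apply Lemma \ref{l_nodal} to $\bigcup\Pi_k$. Here $\Sigma$ consists of the $z_k$ and the points $\Pi_j\cap\Pi_k$, and $f_z=x_1x_3+x_2x_4$, in coordinates where each plane through $z$ is $\{x_1=x_2=0\}$ or $\{x_3=x_4=0\}$. We get a nodal hypersurface $Z_0$, with hyperplane class $H$. For $a\gg0$ take general members
$$\textstyle D_1\in|aH+\sum\Pi_k|,\qquad D_2\in|aH+\sum k\Pi_k|.$$
They are irreducible, and their local classes at $z_k$ are $\pm(1,k)$. Let $\Sigma'$ be the set of nodes of $Z_0$ at which $D_1$ or $D_2$ is not Cartier. Away from $\Sigma'$, the two surfaces lie in the smooth locus of $Z_0$, and they are smooth and transversal.

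Apply Lemma \ref{l_nodal} again, to $D=D_1\cup D_2$ and $\Sigma'$, with $f_z$ the equation of $Z_0$. We get a nodal hypersurface $Z=\{F=0\}$ of degree $d\ge6$. For $z\in\Sigma'$, the ideal of $D_i$ in $\mathcal O_{Z,z}$ has
$$\dim\,\mathcal I_{D_i,z}/\big(\mathfrak m_z\mathcal I_{D_i,z}+(F)\big)$$
minimal generators. By Lemma \ref{l_nodal}(i), this is the same number as on $Z_0$. So the local class of each $D_i$ at $z$ is unchanged up to sign. At any other node of $Z$, one of the $D_i$ is a smooth surface through the node, and hence is not Cartier.

Therefore the local class at each node $z$ is a nonzero linear form $\ell_z$ on $\R D_1\oplus\R D_2$, and $\ell_{z_k}=(\pm1,\pm k)$. The kernels of these forms cut the plane into at least $2N$ open sectors. For an integral divisor $A$ in a sector, $\operatorname{Proj}_Z\bigoplus_{n\ge0}\mathcal O_Z(nA)$ is a projective small resolution of $Z$. Its choice of ruling at $z$ is given by the sign of $\ell_z(A)$. As $K_Z$ is ample, we obtain at least $2N$ minimal models of any one of these resolutions $X$.

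The complement of $Z\setminus D$ in $X$ consists of two prime divisors and some curves, so $b_2(X)\le3$ by Lemma \ref{l_nodal}(iii). The classes $H$, $D_1$ and $D_2$ are independent, so $\rho(X)=3$.

An isomorphism between two of these models induces an automorphism of their canonical model $Z$ which carries one sector to the other. The finite group $\operatorname{Aut}(Z)$ acts on the rank two lattice $\operatorname{Cl}(Z)/\operatorname{Pic}(Z)$ through a group of order at most $12$. Hence there are at least $N/6$ isomorphism classes.

Finally, let $S_1$ be the pullback of a very general hyperplane section of $Z$. It is smooth. Since $\omega_Z(1)$ is globally generated, the Noether--Lefschetz theorem for class groups \cite[Theorem 1]{RS09} gives $\operatorname{Cl}(Z)\simeq\operatorname{Pic}(S_1)$, so $\rho(S_1)=3$. As $K_X\sim(d-5)S_1$, the pair $(X,\delta S_1)$ has the same log terminal models as $(X,0)$.
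\end{proof}

\begin{thebibliography}{KMMT00}

\bibitem[AHK07]{AHK07} V.~Alexeev, C.~Hacon and Y.~Kawamata, \emph{Termination of (many) 4-dimensional log flips}, Invent. Math. \textbf{168} (2007).

\bibitem[BCHM10]{BCHM10} C.~Birkar, P.~Cascini, C.~Hacon and J.~M\textsuperscript{c}Kernan, \emph{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. \textbf{23} (2010).

\bibitem[Bir11]{Bir11} C.~Birkar, \emph{On existence of log minimal models II}, J. Reine Angew. Math. \textbf{658} (2011).

\bibitem[CL13]{CL13} P.~Cascini and V.~Lazi\'c, \emph{On the number of minimal models of a log smooth threefold}, arXiv:1306.4579.

\bibitem[CT18]{CT18} P.~Cascini and L.~Tasin, \emph{On the Chern numbers of a smooth threefold}, Trans. Amer. Math. Soc. \textbf{370} (2018).

\bibitem[GM88]{GM88} M.~Goresky and R.~MacPherson, \emph{Stratified Morse theory}, Springer, 1988.

\bibitem[HLZ25]{HLZ25} J.~Han, J.~Liu and Z.~Zhuang, \emph{Effective termination of general type MMPs in dimension at most five}, arXiv:2509.01501.

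\bibitem[Kaw91]{Kaw91} Y.~Kawamata, \emph{On the length of an extremal rational curve}, Invent. Math. \textbf{105} (1991).

\bibitem[KMM94]{KMM94} S.~Keel, K.~Matsuki and J.~M\textsuperscript{c}Kernan, \emph{Log abundance theorem for threefolds}, Duke Math. J. \textbf{75} (1994).

\bibitem[K$^+$92]{K92} J.~Koll\'ar et al., \emph{Flips and abundance for algebraic threefolds}, Ast\'erisque \textbf{211} (1992).

\bibitem[Kol93]{Kol93} J.~Koll\'ar, \emph{Effective base point freeness}, Math. Ann. \textbf{296} (1993).

\bibitem[KM98]{KM98} J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge University Press, 1998.

\bibitem[KMMT00]{KMMT00} J.~Koll\'ar, Y.~Miyaoka, S.~Mori and H.~Takagi, \emph{Boundedness of canonical $\Q$-Fano 3-folds}, Proc. Japan Acad. Ser. A \textbf{76} (2000).

\bibitem[Mar16]{Mar16} D.~Martinelli, \emph{Effective bounds for the number of MMP-series of a smooth threefold}, arXiv:1612.05449.

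\bibitem[MST20]{MST20} D.~Martinelli, S.~Schreieder and L.~Tasin, \emph{On the number and boundedness of log minimal models of general type}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{53} (2020), arXiv:1610.08932.

\bibitem[PvS93]{PvS93} A.~J.~Parameswaran and D.~van Straten, \emph{Algebraizations with minimal class group}, Internat. J. Math. \textbf{4} (1993).

\bibitem[RS09]{RS09} G.~V.~Ravindra and V.~Srinivas, \emph{The Noether--Lefschetz theorem for the divisor class group}, J. Algebra \textbf{322} (2009).

\bibitem[Rei83]{Reid83} M.~Reid, \emph{Minimal models of canonical 3-folds}, Adv. Stud. Pure Math. \textbf{1} (1983).

\bibitem[Sho96]{Sho96} V.~V.~Shokurov, \emph{3-fold log models}, J. Math. Sci. \textbf{81} (1996).

\end{thebibliography}

\end{document}
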